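\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem{CorollaryA}{Corollary}
\renewcommand{\theCorollaryA}{\Alph{CorollaryA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hfl}{h_{\mathrm{Floer}}}
\newcommand{\hcat}{h_{\mathrm{cat}}}
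\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{A gap between Floer-theoretic and categorical entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Floer-theoretic entropy of an exact symplectomorphism of a Weinstein domain can be strictly smaller than its categorical entropy, which answers a question of Lee.
The examples are products of positive Dehn twists on Milnor fibres.
As a corollary, Floer-theoretic entropy does not compute the least topological entropy in a symplectic mapping class.
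We also construct a product of Dehn twists whose rational fixed point Floer homology grows at most linearly under iteration, while its rational Lagrangian Floer homology grows exponentially.
\end{abstract}

\section{Introduction}\label{sec: intro}
Let $(W,\lambda)$ be a Weinstein domain, and let $\Symp(W,\lambda)$ be the group of its exact symplectomorphisms with support in the interior.
Floer theory offers two ways to measure the dynamical complexity of a class $[\phi]\in\pi_0\Symp(W,\lambda)$.
The \emph{Floer-theoretic entropy} $\hfl(\phi)$ is the exponential growth rate of the fixed point Floer homology $\HF(\phi^n)$, see \cite{Sm12,Fe12}.
It counts periodic points that no isotopy can remove.
The \emph{categorical entropy} $\hcat(\phi)$ of \cite{DHKK14} measures how fast Lagrangians become complicated in the wrapped Fukaya category.
Unless a field is displayed, both are taken with $\Z_2$ coefficients.

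Kim and Kwon \cite{KK26} proved that $\hfl$ is a lower bound for the topological entropy $\htop$, and that it is positive on classes of Penner-type; see also \cite{GWX26}.
Bae and Lee \cite{BL25} had shown that $\hcat$ is a lower bound as well.
Recently, Lee \cite{Le26} compared the two, so that
\begin{equation}\label{eq: chain}
\hfl(\phi)\le\hcat(\phi)\le\htop(\phi).
\end{equation}
The first inequality is an equality for pseudo-Anosov classes on surfaces \cite{Co09,Fe12,DHKK14} and for the Penner-type classes considered in \cite{Le26}.
Lee gives an example on the closed four-torus for which it is strict, and leaves open whether this can happen on a Weinstein domain.
The algebraic form of the question goes back to Kikuta and Ouchi \cite{KO23}.
Equality in general would amount to a Floer-theoretic closing lemma: all stretching of Lagrangians would be accounted for by homologically essential periodic orbits.

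In this paper we show that there is no such closing lemma, even for products of Dehn twists.
Below, a \emph{Milnor fibre} is that of a Brieskorn--Pham singularity $z_0^{N_0}+\dots+z_d^{N_d}$.
It has real dimension $2d$.
Our main result is the following:

\begin{TheoremA}\label{thm: A}
Let $\epsilon>0$.
For every sufficiently large $d$ there are a Milnor fibre $(W,\lambda)$ of dimension $2d$ and a product $\phi\in\Symp(W,\lambda)$ of positive Dehn twists such that
$$
\hfl(\phi)<\Big(\frac23+\epsilon\Big)\,\hcat(\phi)\qquad\text{and}\qquad \hcat(\phi)>\frac1\epsilon .
$$
\end{TheoremA}

We outline the proof.
A product of positive Dehn twists determines a directed Fukaya category $A$, with Serre functor $S$.
By Theorem~\ref{thm: trace}, $\hfl(\phi)$ is the growth rate of the Hochschild homology of $S^n$, whereas $\hcat(\phi)$ is at least the growth rate of $S^n$ itself.
By Theorem~\ref{thm: realization}, any directed category that lifts to the sphere spectrum occurs in a Milnor fibre.
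We may thus take for $A$ two copies of the derived category of a projective space, glued along the graphs of some automorphisms
$$
(y,e)\mapsto(\eta y,\,e+vy)
$$
of an abelian fourfold $B\times B$.
These are hyperbolic in $y$ and neutral in $e$.
Their compositions stretch curves at a rate that does not depend on the translations $vy$.
In contrast, a periodic point $y$ gives fixed points only if its accumulated translation vanishes, and an arithmetic count shows that this is exponentially rare.

On a surface, the Floer-theoretic entropy of a pseudo-Anosov class is the least topological entropy of a homeomorphism in that class.
In high dimensions, the estimate of Kim and Kwon cannot be made sharp by choosing a good representative:

\begin{CorollaryA}\label{cor: A}
Write $\htop[\phi]$ for the infimum of $\htop$ over the class $[\phi]\in\pi_0\Symp(W,\lambda)$.
\begin{enumerate}
\item The classes of Theorem~\ref{thm: A} satisfy $\hfl(\phi)<(\frac23+\epsilon)\,\htop[\phi]$.
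\item In every sufficiently large dimension there is a product $\phi$ of two Dehn twists on a Milnor fibre with $\hfl(\phi)=0$ and $\htop[\phi]\ge\log 9$.
\end{enumerate}
\end{CorollaryA}

The second part has a simpler cause than the first, namely odd torsion in Floer homology.

Our second goal is to show that over the rational numbers the gap in \eqref{eq: chain} can be total.

\begin{TheoremA}\label{thm: B}
For every sufficiently large $d$ there are a Milnor fibre $(W,\lambda)$ of dimension $2d$, a product $\phi$ of positive Dehn twists, Lagrangian spheres $L,L'\subset W$, and $C>0$ such that
$$
\dim\HF(\phi^n;\Q)\le Cn\quad\text{for all $n\ge1$},\qquad
\limsup_{n\to\infty}\frac{\log\dim\HF(L,\phi^nL';\Q)}{n}\ge\log 9 .
$$
In particular, $\hfl(\phi;\Q)=0$ while $\hcat(\phi;\Q)\ge\log 9$.
\end{TheoremA}

Thus the rational fixed point Floer homology of $\phi$ grows no faster than that of a single Dehn twist.

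\begin{remark}
The proof of Theorem~\ref{thm: B} gives a category with a full exceptional collection whose Serre functor has positive categorical entropy, although the Hochschild homology of its powers has bounded dimension.
This should be compared with Takahashi's observation, recorded in \cite{KO23}, that the identity functor of a phantom category has vanishing Hochschild homology.
There the categorical entropy is zero.
\end{remark}

\begin{remark}
Theorem~\ref{thm: B} uses a point of infinite order on an elliptic curve, and there is none over a finite field.
We do not know whether $\hcat(\phi)>0$ implies $\hfl(\phi)>0$ with $\Z_2$ coefficients.
Our dimensions are large, and we make no claim about Weinstein domains of low dimension.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec: floer} fixes conventions and recalls the algebra of Dehn twists.
Section~\ref{sec: trace} expresses the Floer-theoretic entropy of a product of positive Dehn twists through Hochschild homology.
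Section~\ref{sec: milnor} constructs Lagrangian spheres with a prescribed directed Fukaya category.
Section~\ref{sec: serre} estimates the powers of the Serre functor of a glued category and contains the main example.
Theorems~\ref{thm: A}, \ref{thm: B} and Corollary~\ref{cor: A} are proved in Section~\ref{sec: proofs}.

\section{Floer theory}\label{sec: floer}
In this section and the next, $(W,\lambda)$ is a Weinstein domain of dimension $2d\ge8$ such that $W$ and $\p W$ are $2$-connected.
Milnor fibres of these dimensions are examples.
The closed Lagrangians that we use are $2$-connected.
Hence they are exact, have a unique spin structure, and have a grading that is unique up to shift.

Throughout the paper, $\K$ is a field and all functors are derived.
For a complex $F$ we write $|F|$ for the total dimension of its cohomology.
For a sequence $x_n\ge0$ we put
$$
\gr(x_n)=\limsup_{n\to\infty}\frac{\log(1+x_n)}{n}.
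$$
An object $F$ of a triangulated category is \emph{built from} $F_1,\dots,F_r$ if it is a direct summand of an iterated extension of shifts of these objects, each used once.
This notion is transitive, and it implies $|\Phi F|\le\sum_i|\Phi F_i|$ for every exact functor $\Phi$ with values in complexes.

\subsection{Floer-theoretic and categorical entropy}
Let $W^{(2)}$ be the product $(W,-\lambda)\times(W,\lambda)$ with its corners rounded, and let $\Delta$ and $\Gr(\phi)$ be the diagonal and the graph of $\phi\in\Symp(W,\lambda)$.
Fixed point Floer homology is given by
$$
\HF(\phi;\K)\cong\HF(\Delta,\Gr(\phi);\K),
$$
where the Hamiltonian perturbation has small positive slope near the boundary \cite[Theorem~2.6]{KK26}.
For $\K=\Q$ the signs are fixed by the unique spin structures.
We set $\hfl(\phi;\K)=\gr(\dim\HF(\phi^n;\K))$.

Let $G$ be a split-generator of the derived wrapped Fukaya category of $W$ over $\K$, and let $\delta(G,F)$ be the least number of copies of $G$ from which $F$ is built.
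Then $\hcat(\phi;\K)=\gr(\delta(G,\phi^nG))$ depends only on the class of $\phi$.
By \cite[Theorem~1.1]{BL25},
\begin{equation}\label{eq: baelee}
\hcat(\phi;\K)\le\htop(\phi).
\end{equation}
If $L,L'$ are closed Lagrangians, then $\phi^nL'$ is built from $\delta(G,L')\,\delta(G,\phi^nG)$ copies of $G$, and $\Hom^*(L,G)$ is finite dimensional.
Therefore
\begin{equation}\label{eq: lagcat}
\gr\big(\dim\HF(L,\phi^nL';\K)\big)\le\hcat(\phi;\K).
\end{equation}

\subsection{Directed categories and Dehn twists}
A \emph{directed category} $A$ over $\K$ is a dg category with objects $1,\dots,m$ such that $\hom(i,i)=\K$, $\hom(i,j)=0$ for $i>j$, and $|\hom(i,j)|<\infty$.
We regard $A$ as a dg algebra, which is smooth and proper.
We identify a bimodule with the functor given by tensoring with it, and we take cones and morphisms of functors in the derived category of bimodules.
The linear dual $A^\vee$ is an invertible bimodule, the \emph{Serre functor} $S$.
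The two sequences that concern us are
\begin{equation}\label{eq: ab}
a_n=\big|(A^\vee)^{\otimes_An}\big|\qquad\text{and}\qquad b_n=\dim\HH_*\big(A,(A^\vee)^{\otimes_An}\big).
\end{equation}
They do not change if we shift the objects of $A$ or extend the field.
For a bimodule $N$, the space $\Hom^*(N,A^\vee)$ is dual to $\HH_*(A,N)$.
As $S$ is invertible, this gives
\begin{equation}\label{eq: dual}
\dim\Hom^*(S^n,S)=b_n,\qquad\dim\Hom^*(S^n,\id)=b_{n+1}.
\end{equation}

Now let $V_1,\dots,V_m\subset W$ be graded Lagrangian spheres, and let $\cB$ be a dg model for the Fukaya category of Lagrangian spheres in $W$.
The \emph{directed Fukaya category} $A\subset\cB$ has $\hom(i,j)=\hom_{\cB}(V_i,V_j)$ for $i<j$.
Let $\iota$ be induction from $A$-modules to $\cB$-modules, and let $\iota^R$ be its right adjoint, restriction.
For a sphere $V$ put
$$
T_V=\Cone\big(\hom(V,-)\otimes V\to\id\big).
$$
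Seidel's theorem \cite[Corollary~17.17]{Se08} states that $\tau_V(L)\cong T_V(L)$ for every closed Lagrangian brane $L$, where $\tau_V$ is the Dehn twist along $V$.
The next lemma is well known.

\begin{lemma}\label{lem: twist}
Let $T=T_{V_1}\circ\dots\circ T_{V_m}$.
There are exact triangles
$$
\iota\iota^R\to\id\to T,\qquad\id\to\iota^R\iota\to S[-d],
$$
in which $\id\to T$ is the natural map.
Moreover, $T\iota\cong\iota S[1-d]$.
\end{lemma}
\begin{proof}
The reduced bar resolution of $A$ presents $\iota\iota^R$ as a complex with terms
$$
\hom(V_{i_r},-)\otimes\hom(V_{i_{r-1}},V_{i_r})\otimes\dots\otimes\hom(V_{i_1},V_{i_2})\otimes V_{i_1},\qquad i_1<\dots<i_r.
$$
These are the terms other than $\id$ in the expansion of $T$, with the same differentials.
This gives the first triangle.

The $A$-bimodule $\iota^R\iota$ is $\bigoplus_{i,j}\hom(V_i,V_j)$.
The weak Calabi--Yau property $\cB\simeq\cB^\vee[-d]$, see \cite[(12j)]{Se08} and \cite{Ga23}, provides a bimodule map from it to $A^\vee[-d]$.
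The restriction of this map to $A$ vanishes, because $\HH_*(A,A)$ is concentrated in degree zero.
The induced map $(\iota^R\iota)/A\to A^\vee[-d]$ is a quasi-isomorphism by Poincar\'e duality.

Finally, the unit $\iota\to\iota\iota^R\iota$ splits the counit $\iota\iota^R\iota\to\iota$.
So the cone $T\iota$ of the counit is the shift by one of the cone $\iota S[-d]$ of the unit.
\end{proof}

\section{Floer-theoretic entropy and Hochschild homology}\label{sec: trace}
The goal of this section is the following result.

\begin{theorem}\label{thm: trace}
Let $\phi=\tau_{V_1}\circ\dots\circ\tau_{V_m}$, and let $a_n,b_n$ be the sequences \eqref{eq: ab} of the directed Fukaya category of $V_1,\dots,V_m$ over $\K$.
\begin{enumerate}
\item For every field $\K$ we have
$$
\hcat(\phi;\K)\ge\max_{i,j}\,\gr\big(\dim\HF(V_i,\phi^nV_j;\K)\big)=\gr(a_n).
$$
\item For $\K=\Z_2$ and $\K=\Q$ we have $\hfl(\phi;\K)=\gr(b_n)$, and there is a constant $C$ with
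$$
\dim\HF(\phi^n;\K)\le C+2(b_0+\dots+b_n)\qquad\text{for all $n$}.
$$
\end{enumerate}
\end{theorem}

A relation of this kind between fixed point Floer homology and Hochschild homology was predicted by Seidel \cite{Se09}.
Zhang \cite{Zh23} obtained an exact sequence for compositions of Dehn twists when the compact Fukaya category is non-degenerate.
Like Zhang, we pass from graphs to bimodules.
We avoid the non-degeneracy hypothesis by computing only the difference between consecutive iterates.

\subsection{Closing up the graphs}
Let $\psi$ range over the group generated by the twists $\tau_{V_i}$.
Choose a compact set $W_0$ in the interior of $W$ that contains a neighborhood of their supports, and round the corners so that $W_0\times W_0$ lies in the interior of $W^{(2)}$.
Outside $W_0\times W_0$, all the graphs $\Gr(\psi)$ agree with $\Delta$.

Attach the disc cotangent bundle of a second copy of $W$ to $W^{(2)}$ along the Legendrian $\p\Delta\cong\p W$, in the same way as one attaches a Weinstein handle along a Legendrian sphere.
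The result is a Liouville domain $M\simeq(W\times W)\cup_{\p W}W$.
The zero section caps off $\Gr(\psi)$ to a closed Lagrangian $\Gamma(\psi)\subset M$, diffeomorphic to the double of $W$.
Both $M$ and $\Gamma(\psi)$ are $2$-connected.
We put $\widehat\Delta=\Gamma(\id)$.

\begin{lemma}\label{lem: close}
The difference $\dim\HF(\Gamma(\psi),\widehat\Delta)-\dim\HF(\psi)$ is bounded independently of $\psi$.
\end{lemma}
\begin{proof}
By Poincar\'e duality we may consider $\HF(\widehat\Delta,\Gamma(\psi))$.
Extend the perturbation that defines $\HF(\Delta,\Gr(\psi))$ to $M$, in such a way that it does not depend on $\psi$ near $\p W^{(2)}$ and outside $W^{(2)}$.
The Floer complex in $M$ then has the generators of $\mathrm{CF}(\Delta,\Gr(\psi))$ and a fixed number $r$ of further generators.

Both Lagrangians are exact, and they are conical near $\p W^{(2)}$, which they meet in connected Legendrians.
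For almost complex structures of contact type there, the no escape lemma \cite[Lemma~7.2]{AS10} shows that a strip with both ends in $W^{(2)}$ stays in $W^{(2)}$.
So the matrix of the differential of $\mathrm{CF}(\Delta,\Gr(\psi))$ is obtained from the matrix of the differential in $M$ by deleting $r$ rows and $r$ columns.
The ranks of the two matrices differ by at most $2r$, and the lemma follows.
\end{proof}

\subsection{An exact triangle of graphs}
\begin{lemma}\label{lem: triangle}
Let $V$ be one of the $V_i$, and let $\K=\Z_2$ or $\Q$.
For suitable gradings of the outer terms, there is an exact triangle
$$
V\times\psi V\xrightarrow{\ c\ }\Gamma(\psi)\longrightarrow\Gamma(\psi\tau_V)
$$
in the derived Fukaya category of $M$ over $\K$, where $c$ is a non-zero element of lowest degree in $\HF^*(V\times\psi V,\Gamma(\psi))$.
\end{lemma}
\begin{proof}
Write $P$, $\Gamma$, $\Gamma'$ for the three Lagrangians.
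Both $\Gamma$ and $\Gamma'$ meet $P$ cleanly along a copy of $S^d$.
Hence $\HF^*(P,\Gamma;\Z)$ and $\HF^*(P,\Gamma';\Z)$ are shifts of $\Ho^*(S^d;\Z)$.
Grade $P$ so that a generator $c$ of the lowest degree part of the first group has degree zero.
Let $Q=\Cone(c)$, a twisted complex defined over $\Z$.

\medskip\noindent
{\bf Step 1.} \emph{$Q\cong\Gamma'$ in the ungraded category over $\Z_2$.}

Mak and Wu \cite[Theorem~1.1(1)]{MW18} show that $\Gr(\tau_V)$ is Hamiltonian isotopic to the surgery of $V\times V$ and $\Delta$ along their clean intersection.
(They put the negative sign on the second factor, and so obtain the graph of $\tau_V^{-1}$.)
The construction takes place near $V\times V$.
Applying $\id\times\psi$, we see that $\Gamma'$ is the surgery of $P$ and $\Gamma$ in $M$.
The trace of the surgery is a Lagrangian cobordism homotopy equivalent to $P\cup\Gamma$.
It is simply connected, hence exact.
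By the cobordism theorem of Biran and Cornea \cite{BC14}, applied as in \cite{MW18}, we have $\Gamma'\cong\Cone(c')$ for some possibly inhomogeneous $c'\in\HF(P,\Gamma;\Z_2)$.

The groups $\HF(P,P)$, $\HF(P,\Gamma)$, $\HF(P,\Gamma')$ have dimensions $4$, $2$, $2$.
By exactness, composition with $c'$ maps the first onto the second, so $c=c'u$ for some $u\in\HF(P,P)$.
Since $c$ has the lowest possible degree, the degree zero part of $u$ is the identity.
Thus $u$ is invertible and $\Cone(c')\cong Q$.

\medskip\noindent
{\bf Step 2.} \emph{The isomorphism can be chosen of degree zero.}

Decompose an isomorphism $f\colon Q\to\Gamma'$ and its inverse $g$ into homogeneous parts.
Then $\sum_if_ig_{-i}=1$ in $\HF^0(\Gamma',\Gamma')=\Z_2$, so $f_ig_{-i}=1$ for some $i$.
The element $g_{-i}f_i$ is a non-zero idempotent of the local ring $\Hom^*(Q,Q)\cong\HF^*(\Gamma',\Gamma')$.
Hence $f_i$ is an isomorphism, and we shift the grading of $\Gamma'$ so that $i=0$.

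\medskip\noindent
{\bf Step 3.} \emph{Rational coefficients.}

The integral complex $\hom(Q,\Gamma')$ is free of finite rank.
By Step~2, its first cohomology with $\Z_2$ coefficients is $\Ho^1(\Gamma';\Z_2)=0$.
So its first integral cohomology has no $2$-torsion, and $f_0$ lifts to an integral class $\tilde f$.
The endomorphism complex of $\Cone(\tilde f)$ is free of finite rank and acyclic modulo $2$.
It is therefore acyclic over $\Q$, which means that $\tilde f$ is an isomorphism over $\Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: trace}}
By Seidel's theorem and Lemma~\ref{lem: twist}, the space $\bigoplus_{i,j}\HF(V_i,\phi^nV_j)$ is the cohomology of the bimodule $\iota^RT^n\iota$, which is a shift of $\iota^R\iota S^n$.
By the second triangle of that lemma, its dimension lies between $|a_{n+1}-a_n|$ and $a_n+a_{n+1}$.
Together with \eqref{eq: lagcat}, this proves the first part.
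We prove the second part in three steps.

\medskip\noindent
{\bf Step 1.} \emph{From Lagrangians in $M$ to bimodules.}

Ganatra, Pardon and Shende construct a fully faithful bilinear $A_\infty$-functor $(L,L')\mapsto L\times L'$ from the wrapped Fukaya categories of the two factors to that of $W^{(2)}$, and show that it pulls back the module $\hom(\Delta,-)$ to the diagonal bimodule \cite[Theorem~1.5 and Proposition~1.6]{GPS24}.
We use this only for closed $L,L'$.
Then no wrapping occurs, and by the no escape lemma we may replace $(W^{(2)},\Delta)$ by $(M,\widehat\Delta)$.

For a twisted complex $F$ of closed Lagrangians in $M$, let $\Theta(F)$ be the $\cB$-bimodule $(L,L')\mapsto\hom(L\times L',F)$.
The functor $\Theta$ is exact and has the following properties.
\begin{itemize}
\item $\Theta(L\times L')\cong\hom(L,-)\otimes L'$, by full faithfulness.
\item $\Theta\colon\Hom^*(J,F)\to\Hom^*(\Theta J,\Theta F)$ is an isomorphism whenever $J$ is built from products of spheres. For a single product this is the Yoneda lemma.
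\item $\Theta(\widehat\Delta)\cong\id$ for a suitable grading of $\widehat\Delta$.
Indeed, by the weak Calabi--Yau property of $M$, the module $\hom(-,\widehat\Delta)$ is a shift of the dual of $\hom(\widehat\Delta,-)$.
So $\Theta(\widehat\Delta)$ is a shift of $\cB^\vee\simeq\cB[d]$.
\end{itemize}

\noindent
{\bf Step 2.} \emph{The bimodules of the graphs.}

Extend the sequence $V_1,\dots,V_m$ periodically, and put $\psi_j=\tau_{V_1}\cdots\tau_{V_j}$ and $\Psi_j=T_{V_1}\cdots T_{V_j}$.
Lemma~\ref{lem: triangle} gives a sequence
\begin{equation}\label{eq: sequence}
\widehat\Delta=\Gamma(\psi_0)\to\Gamma(\psi_1)\to\Gamma(\psi_2)\to\cdots.
\end{equation}
We claim that its image under $\Theta$ is isomorphic to the sequence of natural maps $\Psi_0\to\Psi_1\to\cdots$.

Suppose that $\Theta(\Gamma(\psi_j))$ has been identified with $\Psi_j$, and let $V=V_{j+1}$.
Then $\Theta(c)$ is a map $\hom(V,-)\otimes\psi_jV\to\Psi_j$.
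By the Yoneda lemma it is given by a non-zero element of lowest degree in $\Hom^*(\psi_jV,\Psi_jV)$.
These two objects are isomorphic up to shift by Seidel's theorem, and $\psi_jV$ is a sphere, so this element is an isomorphism.
It identifies $\Theta(c)$ with the map obtained by applying $\Psi_j$ to $\hom(V,-)\otimes V\to\id$.
Completing to an isomorphism of triangles gives the next step of the induction.

\medskip\noindent
{\bf Step 3.} \emph{Consecutive iterates.}

Complete the composite of $m$ consecutive maps in \eqref{eq: sequence} to a triangle $J_k\to\Gamma(\phi^k)\to\Gamma(\phi^{k+1})$.
By the octahedral axiom, $J_k$ is built from products of spheres.
By Step~2 and Lemma~\ref{lem: twist}, $\Theta(J_k)\cong T^k\iota\iota^R$ is a shift of $\iota S^k\iota^R$.
Step~1 and adjunction give, up to shift,
$$
\Hom^*(J_k,\widehat\Delta)\cong\Hom^*(\iota S^k\iota^R,\id)\cong\Hom^*(S^k,\iota^R\iota).
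$$
Let $\kappa_k$ be the dimension of this space, and put $f_k=\dim\HF(\Gamma(\phi^k),\widehat\Delta)$.
From Lemma~\ref{lem: twist}, from \eqref{eq: dual}, and from the triangle defining $J_k$, we obtain
$$
|b_{k+1}-b_k|\le\kappa_k\le b_k+b_{k+1},\qquad|f_{k+1}-f_k|\le\kappa_k\le f_k+f_{k+1}.
$$
Hence $f_n\le f_0+2\sum_{k\le n}b_k$ and $b_n\le b_0+2\sum_{k\le n}f_k$.
Lemma~\ref{lem: close} completes the proof. \qed

\section{Milnor fibres and directed categories}\label{sec: milnor}
In this section we show that the directed category in Theorem~\ref{thm: trace} can be prescribed with great freedom.
We first treat partially ordered sets, and then use mutations.
Recall that a Hurwitz move replaces two consecutive spheres $(V,V')$ by $(\tau_VV',V)$, and that it changes the directed Fukaya category by the corresponding mutation \cite[Sections~5 and 17]{Se08}.

\subsection{Spheres indexed by a partially ordered set}
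For a finite poset $\Pi$, let $\K\Pi$ be the category with $\hom(s,t)=\K$ in degree zero for $s\le t$, no other morphisms, and the obvious composition.

\begin{proposition}\label{prop: poset}
Let $\Pi$ be a finite poset with a linear extension $<_0$.
For every sufficiently large $d$, some Milnor fibre of dimension $2d$ contains Lagrangian spheres $(U_t)_{t\in\Pi}$ whose directed Fukaya category with respect to $<_0$ is $\K\Pi$, for every field $\K$.
\end{proposition}
\begin{proof}
We use iterated matching cycles, in the spirit of \cite{Se10,FU11}.
Write the order of $\Pi$ as the intersection of linear extensions $<_0,\dots,<_r$.
Repetitions are allowed, so $r$ can be any large number.
Let $\Pi_j$ be the intersection of $<_0,\dots,<_j$.
We realize $\K\Pi_j$ by vanishing cycles, along embedded paths, of a Brieskorn--Pham singularity with $d=4+j$.

The $A_{|\Pi|}$-singularity has a distinguished basis that forms a chain of spheres.
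Its directed category is that of the simple modules over the linear quiver.
Hurwitz moves turn these into the indecomposable projective modules, whose directed category is $\K\Pi_0$.

Suppose that $\K\Pi_{j-1}$ is realized in $W=f^{-1}(0)$, where $f$ is a Morsification and $U_t$ is the vanishing cycle of a path $c_t$.
The Milnor fibre $W'=\{f(z)+w^N=0\}$ carries a Lefschetz fibration $w\colon W'\to\C$, with fibre $W$ over the origin.
The $N$ lifts of $c_t$ to the $w$-plane are vanishing paths for $U_t$, and each lies in a sector of angle $O(1/N)$.
For large $N$ we can therefore choose two lifts of each $c_t$, disjoint away from the origin, in any prescribed cyclic order.

Make the fibration symplectically trivial over a small disc $D$ around the origin, and identify $D$ with a tall rectangle of width one.
Let $n_0(t)$ and $n_j(t)$ be the positions of $t$ in $<_0$ and $<_j$.
Let $\ell_t\subset D$ be a generic small perturbation of the segment from $(0,-2|\Pi|\,n_0(t))$ to $(1,n_j(t))$.
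The slopes increase with $<_0$.
For $s<_0t$, the segments $\ell_s$ and $\ell_t$ cross exactly when $s<_jt$.
Continue both ends of $\ell_t$ along lifts of $c_t$, chosen in the cyclic order of the endpoints.
This gives a matching path.
Its matching sphere $U'_t\subset W'$ equals $U_t\times\ell_t$ over $D$.

The matching paths are disjoint outside $D$, and the complement of their union with $D$ is connected.
By the open mapping theorem, all holomorphic strips and triangles for the $U_t'$ lie over $D$.
So, for $s<_0t$,
$$
\HF^*(U'_s,U'_t)=\HF^*(U_s,U_t)\otimes\HF^*(\ell_s,\ell_t),
$$
compatibly with products.
Any three of the lines through the segments $\ell_t$ bound one triangle.
For the appropriate orientation of $D$, all these triangles contribute to the directed product, so the directed category of the lines is $\K\Pi_0$.
A triangle lies in $D$ as soon as its corners do.
Hence the directed category of the $U_t'$ has cohomology $\K\Pi_j$.
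This is concentrated in degree zero, so there are no higher products.

It remains to see that $U_t'$ is a vanishing cycle.
Its matching path is isotopic to the union of two lifts of $c_t$.
As the value of $f(z)+w^N$ moves along $c_t$, the level set acquires an $A_{N-1}$-singularity.
In the process $U_t'$ is carried to the sphere in the local Milnor fibre that lies over a chord of the regular $N$-gon of critical values.
Every chord is obtained from the chain of sides by Hurwitz moves.
So $U'_t$ is a vanishing cycle of the $A_{N-1}$-singularity, and hence of a Morsification of $f(z)+w^N$.
\end{proof}

\subsection{Realization of directed categories}
Let $\Lambda$ be either the sphere spectrum or the field $\Q$.
A \emph{directed category over $\Lambda$} is defined as before, with finite spectra as morphism objects in the first case.

\begin{theorem}\label{thm: realization}
Let $\cA$ be a directed category over $\Lambda$ with $m$ objects.
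For every sufficiently large $d$, some Milnor fibre of dimension $2d$ contains graded Lagrangian spheres $V_1,\dots,V_m$ whose directed Fukaya category over $\K$ is $\cA\otimes_\Lambda\K$.
Here $\K$ is an arbitrary field if $\Lambda$ is the sphere spectrum, and $\K=\Q$ if $\Lambda=\Q$.
\end{theorem}
\begin{proof}
For a finite poset $\Pi$, let $D(\Pi)$ be the stable $\infty$-category of functors from $\Pi^{\mathrm{op}}$ to finite $\Lambda$-modules.
The representable functors $P_t$, ordered by a linear extension, form a full exceptional collection.
Given $\Sigma\subset\Pi$ and $t\notin\Sigma$, let $Q_t$ be the left mutation of $P_t$ through all earlier $P_\sigma$ with $\sigma\in\Sigma$.
It is the projection of $P_t$ to the subcategory $D(\Pi,\Sigma)$ of functors that vanish on $\Sigma$.
The $Q_t$ form a full exceptional collection in this subcategory, and $\hom(Q_t,F)=F(t)$ for $F\in D(\Pi,\Sigma)$.

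Mutations commute with $-\otimes_\Lambda\K$ and are realized by Hurwitz moves.
By Proposition~\ref{prop: poset}, it suffices to find $(\Pi,\Sigma)$ such that the directed category of the $Q_t$ is $\cA$, up to shifting objects.
We argue by induction on $m$, starting from the empty poset.
Suppose that $(\Pi',\Sigma')$ realizes the subcategory $\cA'$ on the first $m-1$ objects.
Then $\cA$ is determined by $\cA'$ and the $\cA'$-module $\hom(-,m)$, which corresponds to an object $F\in D(\Pi',\Sigma')$.

\medskip\noindent
{\bf Step 1.} \emph{After shifting $F$, there are a finite pointed simplicial complex $\Xi$ and pointed subcomplexes $\Xi_t$, with $\Xi_t\subset\Xi_s$ for $s\le t$, such that $F$ is the functor $t\mapsto\Lambda\wedge\Xi_t$.}

We prove this for all $F\in D(\Pi')$.
Such an object is obtained from zero by finitely many cofibre sequences $P_t[k]\to F'\to F$.
If $F'$ has the required form, the first map is an element of $\pi_k(\Lambda\wedge\Xi_t)$.
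After suspending the whole diagram often enough, it is represented by a simplicial map from a sphere to $\Xi_t$.
For $\Lambda=\Q$ we must first multiply it by a non-zero integer, which does not change $F$.
Now attach the mapping cone of this map to $\Xi$, and include it in $\Xi_s$ for all $s\le t$.

\medskip\noindent
{\bf Step 2.} \emph{The new poset.}

Let $\Pi$ consist of $\Pi'$, the simplices of $\Xi$, and a greatest element $\infty$.
Order the simplices by reverse inclusion, and declare $t<\sigma$ if $\sigma$ is a simplex of $\Xi_t$.
Let $\Sigma$ consist of $\Sigma'$ and all the simplices.
As $\Pi'$ is a lower set in $\Pi$, the objects $Q_t$ with $t\in\Pi'\setminus\Sigma'$ are unchanged.
Consider the cofibre $Q$ of
$$
\operatorname{colim}_{\sigma\subset\Xi}P_\sigma\to P_\infty .
$$
It vanishes at every simplex, because the poset of faces of a simplex is contractible.
Its value at $t\in\Pi'$ is the cofibre of $\Lambda\wedge(\Xi_t)_+\to\Lambda$, so its restriction to $\Pi'$ is $F[1]$.
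In particular $Q$ vanishes on $\Sigma$, and therefore $Q=Q_\infty$.
Thus $\hom(-,Q_\infty)$ is the module $F[1]$, as required.
\end{proof}

\section{Serre functors of glued categories}\label{sec: serre}
Let $X$ be a smooth projective variety over $\K$ with a full exceptional collection, and let $R$ be the directed category of the collection.
Perfect $R$-modules correspond to objects of $D^b(X)$, and perfect $R$-bimodules $N$ correspond to kernels $\cN\in D^b(X\times X)$, see \cite{To07}.
Tensor product corresponds to composition of kernels, and $\HH_*(R,N)$ is the cohomology of
$$
\tr(\cN)=\RG(X,\Delta_X^*\cN),
$$
where $\Delta_X$ is the diagonal embedding.
The trace of a composition of kernels is invariant under cyclic permutation.
The linear dual $N^\vee$ corresponds to the transpose $\cN^\vee$ of the Grothendieck dual of $\cN$.
In particular, $R^\vee$ corresponds to the tensor product with $\omega_X[\dim X]$.

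We study the directed category
$$
A_\cN=\begin{pmatrix}R&N\\0&R\end{pmatrix},
$$
which is the gluing of two copies of $D^b(X)$ along $\cN$ in the sense of \cite{Or16}.
From now on, $a_n$ and $b_n$ refer to $A=A_\cN$.

\subsection{Two general estimates}
For $F\in D^b(X)$ let $|F|_R$ be the dimension of the corresponding $R$-module.
The first estimate is similar in spirit to Keating's inequalities for Dehn twists \cite{Ke14}.

\begin{lemma}\label{lem: lower}
Let $\mathcal C\subset D^b(X)$ be a triangulated subcategory preserved by $\cN$, $\cN^\vee$ and $-\otimes\omega_X$.
Let $\|\cdot\|\ge0$ be a non-zero function on its objects which is subadditive on exact triangles, invariant under shifts and under $-\otimes\omega_X$, and bounded by a multiple of $|\cdot|_R$.
Suppose that, for some $\rho\ge2$,
$$
\|\cN F\|\ge\rho\|F\|\quad\text{and}\quad\|\cN^\vee F\|\ge\rho\|F\|\qquad\text{for all $F\in\mathcal C$}.
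$$
Then $\gr(a_n)\ge2\log(\rho-1)$.
\end{lemma}
\begin{proof}
An $A$-module $F$ is a pair $(F_1,F_2)$ with a map $\cN F_1\to F_2$.
Let $F_3$ be the cone of this map.
If $e_1,e_2$ are the two diagonal idempotents of $A$, there is an exact triangle $F_1\otimes_Re_1A\to F\to F_3\otimes_Re_2A$.
The Serre functor takes $e_1A$ to the pair $(R^\vee,0)$ and $e_2A$ to the pair $(N^\vee,R^\vee)$.
So $SF=(F_1',F_2')$ has $F_2'=F_3\otimes_RR^\vee$, and there is an exact triangle
$$
F_1\otimes_RR^\vee\to F_1'\to\cN^\vee F_3 .
$$
Suppose that $F_1,F_2\in\mathcal C$ and $\|F_1\|\ge\|F_2\|$.
Then $\|F_2'\|=\|F_3\|\ge(\rho-1)\|F_1\|$, and
$$
\|F_1'\|\ge\rho\|F_2'\|-\|F_1\|\ge(\rho-1)\|F_2'\|.
$$
Hence $SF$ satisfies the same hypothesis, and $\|F_1'\|\ge(\rho-1)^2\|F_1\|$.
Starting from $F=(F_1,0)$ with $\|F_1\|>0$, we find that $|S^nF|$ is at least a positive multiple of $(\rho-1)^{2n}$.
Since $F$ is built from finitely many copies of $A$, the same holds for $a_n$.
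\end{proof}

\begin{lemma}\label{lem: upper}
For $n\ge1$ we have $b_n\le\sum|\tr(\mathcal W)|$, where the sum has at most $6^n$ terms.
Each $\mathcal W$ is a composition of $j$ copies of $\cN$, $j$ copies of $\cN^\vee$, and $n-j$ copies of $-\otimes\omega_X$, for some $0\le j\le n$.
There are two terms with $j=0$ and one with $j=n$.
\end{lemma}
\begin{proof}
Let $A_0=R\times R$.
The diagonal bimodule $A$ is the cone of
$$
A\otimes_{A_0}N\otimes_{A_0}A\to A\otimes_{A_0}A .
$$
Insert this at each of the $n$ tensor signs in the cyclic tensor product that computes $b_n$.
Then this product is built from cyclic tensor products over $A_0$ of $n$ copies of $A^\vee$, with or without a copy of $N$ in each gap.
As an $A_0$-bimodule, $A^\vee$ is the sum of $N^\vee$ and two copies of $R^\vee$.
Finally, $N$ and $N^\vee$ pass between the two factors of $A_0$ in opposite directions, so a non-zero cyclic word contains equally many of each.
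\end{proof}

\subsection{Skew products on an abelian fourfold}\label{sec: skew}
In the rest of this section $\K=\Z_2$.
Fix an elliptic curve $E$ over $\K$, put $B=E^2$ and $Z=B\times B$, and fix a closed embedding $i\colon Z\to X=\PP^s$.
We use the exceptional collection $\cO,\dots,\cO(s)$ on $X$.
The letter $c$ denotes constants that depend only on these choices, and it may change from line to line.

Let $H$ be the sum of the four divisors $\{z_a=0\}$ on $Z=E^4$, and let $H_0$ be the sum of the first two.
We use the following standard facts \cite{Mu70}.
A symmetric integer $4\times4$ matrix $Q$ determines a numerical divisor class $D_Q$ on $Z$, additively in $Q$, and the identity matrix gives $H$.
We have $g^*D_Q=D_{g^TQg}$ for an integer matrix $g$, and $D_Q^4=4!\det Q$.
The class $D_Q$ is nef if $Q$ is positive semidefinite, and ample if $Q$ is positive definite.

Let $\theta=(1+\sqrt5)/2$.
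The principal ideal domain $\mathfrak o=\Z[\theta]$ acts on $B$ by symmetric matrices, through $\theta\mapsto\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.
Write $\alpha'$ for the conjugate of $\alpha\in\mathfrak o$, and put $\Nm(\alpha)=|\alpha\alpha'|$.
A non-zero $\alpha$ acts as an isogeny of degree $\Nm(\alpha)^2$.

Let $\eta$ be a large even power of $\theta$, so that $\eta'=\eta^{-1}$, and let $q=\lfloor\eta\rfloor$.
Consider the automorphisms
$$
\gamma_v(y,e)=(\eta y,\,e+vy),\qquad v=0,1,\dots,q-1,
$$
of $Z$, and let $\cG$ be the set of the $2q$ automorphisms $\gamma_v^{\pm1}$.
We would like to glue along their graphs.
To be able to lift to the sphere spectrum, we replace the structure sheaves of the graphs by Koszul complexes.

\begin{lemma}\label{lem: koszul}
For every automorphism $\gamma$ of $Z$, the ideal sheaf of its graph in $X\times X$ is generated by bihomogeneous polynomials whose Koszul complex $\cK_\gamma$ is built from at most $c$ line bundles on the graph.
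\end{lemma}
\begin{proof}
Start with fixed equations for $Z\times Z$.
The cohomology sheaves of their Koszul complex are coherent sheaves on $Z\times Z$.
Line bundles split-generate $D^b(Z\times Z)$, so this complex is built from $c$ line bundles on $Z\times Z$.

In $Z\times Z$, the graph is the transverse intersection of the four divisors $D_a=\{s_a=0\}$ on which the $a$th coordinate of $\tilde z-\gamma z$ vanishes.
For each $a$, choose nine sections $t_{ab}$ of line bundles $\cO(e,e)(-D_a)$, with large and possibly different $e$, that have no common zero on the eightfold $Z\times Z$.
This is possible over any field.
Indeed, by Serre vanishing each new section can be chosen non-zero at a given closed point of every component of the common zero locus of the previous ones.
For large $e$, the products $s_at_{ab}$ extend to polynomials on $X\times X$.
We add these $36$ polynomials to our equations, which then cut out the graph.

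By the projection formula, it remains to consider $\bigotimes_{a,b}\Cone(s_at_{ab})$ on $Z\times Z$.
Each factor is built from line bundle twists of $\Cone(s_a)$ and $\Cone(t_{ab})$.
Expanding gives $2^{36}$ tensor products.
If, for some $a$, such a product contains no factor $\Cone(s_a)$, then it is zero.
Every other product contains $\bigotimes_a\Cone(s_a)$, the structure sheaf of the graph, and is thus built from $2^{32}$ line bundles on the graph.
\end{proof}

We define
\begin{equation}\label{eq: kernel}
\cN=\bigoplus_{\gamma\in\cG}\cK_\gamma(e,e)
\end{equation}
for a large integer $e$.
The dual of a Koszul complex is the same complex up to a twist and a shift.
So $\cN^\vee$ is also a sum, over $\cG$, of twisted and shifted complexes as in Lemma~\ref{lem: koszul}.

\begin{lemma}\label{lem: lift}
There is a directed category $\cA$ over the sphere spectrum with $\cA\otimes\Z_2\simeq A_\cN$.
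\end{lemma}
\begin{proof}
The suspension spectrum of the monoid of monomials in $x_0,\dots,x_s,y_0,\dots,y_s$, with a disjoint base point, is a bigraded commutative ring spectrum.
Its $\pi_0$ is the integral polynomial ring.
Lift the equations of each graph arbitrarily to bihomogeneous integral polynomials, and form the tensor product of their cofibres over this ring spectrum.
The graded pieces of this module are finite spectra, and its reduction is the graded Koszul complex over $\Z_2[x,y]$.

For large $e$ and $0\le a,b\le s$, the piece of this complex in bidegree $(e+a,e-b)$ computes $\RG(\cK_\gamma(e+a,e-b))$, because the terms have no higher cohomology.
These complexes, with multiplication by monomials, form the $R$-bimodule of $\cK_\gamma(e,e)$.
The category $R$ itself lifts to the category whose morphism spectra are the wedges of spheres indexed by monomials.
Gluing two copies of this lift along the lifted bimodule gives $\cA$.
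\end{proof}

\subsection{Stretching and closing}
We now estimate $a_n$ and $b_n$ for the kernel \eqref{eq: kernel}.
For this we may pass to the algebraic closure of $\Z_2$.

\begin{proposition}\label{prop: open}
We have $\gr(a_n)\ge2\log(q\eta^2-1)$.
\end{proposition}
\begin{proof}
Let $\mathcal C\subset D^b(X)$ consist of the complexes supported on a subset of $Z$ of dimension at most one.
For an irreducible curve $C\subset Z$, let $\mu_C(F)$ be the total dimension of the derived fibre of $F$ at the generic point of $C$.
Put
$$
\|F\|=\sum_C\mu_C(F)\,(H_0\cdot C).
$$
This function is non-zero, subadditive, and invariant under shifts and twists.

A general hyperplane $P\subset X$ meets each curve $C$ in the support of $F$ in $\deg C$ points, and all these points are distinct.
By semicontinuity, the derived fibre of $F\otimes\cO_P$ at such a point has dimension at least $\mu_C(F)$.
The complex $F\otimes\cO_P$ has finite support, and the derived fibre of a skyscraper sheaf has dimension $2^s$.
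Hence
$$
\sum_C\mu_C(F)\deg C\le2^s\,|\RG(F\otimes\cO_P)|\le2^s\big(|\RG(F)|+|\RG(F(-1))|\big).
$$
Since $H_0\cdot C\le c\deg C$, we get $\|F\|\le c\,|F|_R$.

Let $x$ be the generic point of $C$.
On $X\times\{\gamma x\}$, the equations of $\cK_\gamma$ generate the maximal ideal of the point $x$.
So the restriction of $\cK_\gamma$ is a non-zero direct sum of shifts of the skyscraper sheaf at $x$.
By base change, $\mu_{\gamma C}(\cK_\gamma F)\ge\mu_C(F)$.

Finally, $\eta$ acts on $B$ by a symmetric matrix $g$, and $g^2+g^{-2}$ is the scalar matrix $\eta^2+\eta^{-2}$.
Therefore $\sum_{\gamma\in\cG}\gamma^*H_0\equiv q(\eta^2+\eta^{-2})H_0$, and
$$
\|\cN F\|\ge\sum_C\mu_C(F)\sum_{\gamma\in\cG}(\gamma^*H_0\cdot C)\ge q\eta^2\|F\|.
$$
The same argument applies to $\cN^\vee$.
Now apply Lemma~\ref{lem: lower}.
\end{proof}

For the upper bound we need a crude estimate for the cohomology of line bundles.

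\begin{lemma}\label{lem: line}
Let $L$ and $D$ be divisors on an abelian variety of dimension $g$ over an algebraically closed field.
If $D$ is ample and $D\pm L$ are nef, then $|\RG(L)|\le c_gD^g$, where $c_g$ depends only on $g$.
\end{lemma}
\begin{proof}
The divisor $2D$ is base point free, so it has $g+1$ sections without a common zero.
Their Koszul complex builds $L$ from fewer than $2^{g+1}$ line bundles $L+2jD$ with $1\le j\le g+1$.
These are ample, so their cohomology has dimension $(L+2jD)^g/g!\le(2j+1)^gD^g/g!$.
\end{proof}

\begin{proposition}\label{prop: closed}
We have $\gr(b_n)\le4\log\eta+c$, where $c$ does not depend on $\eta$.
\end{proposition}
\begin{proof}
We write $x\lesssim y$ if $x\le p(n)\,y$ for a polynomial $p$ that may depend on $\eta$ and $\cN$.
By Lemma~\ref{lem: upper}, it suffices to show that $|\tr(\mathcal W)|\lesssim c^n\eta^{4n}$ for each word $\mathcal W$ occurring there.
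If $j=0$, the trace is built from the complexes $\RG(\Omega_X^p\otimes\omega_X^n)$, whose dimensions grow polynomially.
So let $\ell=2j$ with $2\le\ell\le2n$.

\medskip\noindent
{\bf Step 1.} \emph{Reduction to fixed point schemes.}

Expand each copy of $\cN$ and $\cN^\vee$ as a direct sum.
The summands of $\mathcal W$ are indexed by sequences $(\gamma_{v_1}^{\epsilon_1},\dots,\gamma_{v_\ell}^{\epsilon_\ell})\in\cG^\ell$.
Put $w_t=\gamma_{v_t}^{\epsilon_t}\cdots\gamma_{v_1}^{\epsilon_1}$ for $0\le t\le\ell$.
Then
\begin{equation}\label{eq: word}
w_t(y,e)=(\eta^{k_t}y,\,e+u_ty),\qquad k_t=\sum_{r\le t}\epsilon_r,\qquad u_t=\sum_{r\le t}\epsilon_rv_r\,\eta^{\min(k_{r-1},k_r)}.
\end{equation}
We abbreviate $w=w_\ell$, $k=k_\ell$ and $u=u_\ell$.

By Lemma~\ref{lem: koszul}, each Koszul kernel is built from $c$ kernels of the form $i_*\gamma_*(L\otimes i^*-)$, where $L$ is a line bundle on $Z$.
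The factors $\omega_X$ can be absorbed into these line bundles.
Between cyclically consecutive letters there appears the functor $i^*i_*$.
The cohomology sheaves of its kernel are the exterior powers of the conormal bundle of $Z$, placed on the diagonal.
So this kernel is built from $c$ line bundles on the diagonal.
Thus the trace of one summand of $\mathcal W$ is built from at most $c^\ell$ complexes
\begin{equation}\label{eq: fixed}
\RG\big(Z,\,L\otimes(w-1)^*\cO_0\big),\qquad L=\bigotimes_{t=0}^{\ell-1}w_t^*L_t .
\end{equation}
Here $\cO_0$ is the skyscraper sheaf at the origin.
Each $L_t$ is the product of a line bundle from a finite set, which depends on $\cN$, with a power of $\omega_X|_Z$ of exponent at most $n$.
Hence $C(n+1)H\pm L_t$ is nef for a constant $C$ depending on $\cN$.

Fix the signs $\epsilon_1,\dots,\epsilon_\ell$.
We will bound the dimension of \eqref{eq: fixed} by a quantity whose sum over all digits $v_1,\dots,v_\ell$ is $\lesssim\eta^{2\ell}$.
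As there are $2^\ell$ choices of signs, this will prove the proposition.

\medskip\noindent
{\bf Step 2.} \emph{The case $k=0$.}

The Koszul resolution builds $\cO_0$ from $16$ line bundles, whose classes lie between $-H$ and $0$ in the nef order.
Moreover, $2H+2w^*H-(w-1)^*H=(w+1)^*H$ is nef.
So Lemma~\ref{lem: line} applies with $D=(C+2)(n+1)\sum_{t=0}^\ell w_t^*H$, and \eqref{eq: fixed} has dimension $\lesssim\det\big(\sum_tw_t^Tw_t\big)$.

Let $k_+$ and $k_-$ be the largest and the smallest of the $k_t$.
In an orthonormal basis of eigenvectors of $\theta$,
$$
w_t=\begin{pmatrix}\eta^{k_t}&0\\u_t&1\end{pmatrix}\oplus\begin{pmatrix}\eta^{-k_t}&0\\u_t'&1\end{pmatrix},
$$
and $|u_t|\lesssim\eta^{k_+}$, $|u_t'|\lesssim\eta^{-k_-}$ by \eqref{eq: word}.
The determinant of a positive definite matrix is at most the product of its diagonal entries.
In our case this product is $\lesssim\eta^{2(k_+-k_-)}$.
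The walk $(k_t)$ is closed and has $\ell$ steps, so $2(k_+-k_-)\le\ell$.
The sum over the $q^\ell$ choices of digits is therefore $\lesssim q^\ell\eta^\ell\le\eta^{2\ell}$.

\medskip\noindent
{\bf Step 3.} \emph{The case $k\ne0$: the size of the fixed point scheme.}

Let $\alpha$ be a greatest common divisor of $\eta^k-1$ and $u$ in $\mathfrak o$.
The map $w-1$ is given by $(y,e)\mapsto((\eta^k-1)y,uy)$.
It is the composition of $(y,e)\mapsto(\alpha y,0)$ with an element of $\mathrm{GL}_2(\mathfrak o)$.
Hence $(w-1)^*\cO_0$ is a sum of four shifts of the structure sheaf of $(\ker\alpha)\times B$.
It is thus built from $4\Nm(\alpha)^2$ structure sheaves of fibres $\{y\}\times B$.

Each $w_t$ maps such a fibre to another one by a translation.
So the restriction of $w_t^*H$ to it is numerically equivalent to the restriction of $H$.
By Lemma~\ref{lem: line}, the restriction of $L$ to a fibre has cohomology of dimension $\lesssim1$.
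We conclude that \eqref{eq: fixed} has dimension $\lesssim\Nm(\alpha)^2$.

\medskip\noindent
{\bf Step 4.} \emph{The case $k\ne0$: the sum over the digits.}

For each of the $|k|$ unit intervals between $0$ and $k$, select one step of the walk $(k_t)$ that crosses it in the direction of $k$.
Fix the digits of the other steps, which can be done in $q^{\ell-|k|}$ ways.
Denote the selected digits by $x=(x_0,\dots,x_{|k|-1})$.
By \eqref{eq: word},
$$
u=\bar u\pm\eta^{\min(0,k)}\sigma(x),\qquad\sigma(x)=\sum_rx_r\eta^r,
$$
where $\bar u$ and the sign do not depend on $x$.

Since $0\le x_r\le\eta-1$, the map $\sigma$ is injective, and
$$
0\le\sigma(x)\le\eta^{|k|}-1,\qquad0\le\sigma(x)'\le\eta .
$$
If $\sigma(x)-\sigma(\tilde x)=\beta\,(\eta^{|k|}-1)$ with $\beta\in\mathfrak o$, then $|\beta|\le1$ and $|\beta'|\le2\eta$.
The number of such $\beta$ depends only on $\eta$.
So each residue class modulo $\eta^k-1$ is attained by $u$ for $\lesssim1$ values of $x$.

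Put $I=\Nm(\eta^k-1)=\eta^{|k|}+\eta^{-|k|}-2\le\eta^{|k|}$.
For each ideal $(\alpha)$ dividing $\eta^k-1$, exactly $I/\Nm(\alpha)$ residue classes are divisible by $\alpha$.
Therefore
$$
\sum_x\Nm\big(\gcd(\eta^k-1,u)\big)^2\lesssim\sum_{(\alpha)\,\mid\,\eta^k-1}I\,\Nm(\alpha)=I^2\sum_{(\beta)\,\mid\,\eta^k-1}\frac1{\Nm(\beta)}\le I^2(1+\log I)^2 .
$$
The last inequality holds because the number of ideals of norm $r$ in $\mathfrak o$ is at most the number of divisors of $r$.
The sum over all digits is thus $\lesssim q^{\ell-|k|}\eta^{2|k|}\le\eta^{2\ell}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm: A}, \ref{thm: B} and Corollary~\ref{cor: A}}\label{sec: proofs}
\subsection{Proof of Theorem~\ref{thm: A}}
Let $A_\cN$ be the category of Section~\ref{sec: skew}.
By Lemma~\ref{lem: lift} and Theorem~\ref{thm: realization}, it is the directed Fukaya category over $\Z_2$ of spheres $V_1,\dots,V_m$ in a Milnor fibre of any sufficiently large dimension.
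Put $\phi=\tau_{V_1}\circ\dots\circ\tau_{V_m}$.
Theorem~\ref{thm: trace} and Propositions~\ref{prop: open} and \ref{prop: closed} give
$$
\hfl(\phi)\le4\log\eta+c\qquad\text{and}\qquad\hcat(\phi)\ge2\log(q\eta^2-1)\ge6\log\eta-c,
$$
where $c$ does not depend on $\eta$.
The theorem follows by taking $\eta$ large. \qed

\subsection{Proof of Corollary~\ref{cor: A}}
The first part follows from Theorem~\ref{thm: A} and \eqref{eq: baelee}, since $\hcat$ depends only on the class.

For the second part, apply Theorem~\ref{thm: realization} to the directed category with two objects in which $\hom(1,2)$ is the wedge of two mod $3$ Moore spectra.
Put $\phi=\tau_{V_1}\circ\tau_{V_2}$.
Over $\Z_2$ the directed Fukaya category is $\Z_2\times\Z_2$.
So $b_n=2$, and $\hfl(\phi)=0$ by Theorem~\ref{thm: trace}.
Over $\Z_3$ it is $A_\cN$, where $X$ is a point and $\cN$ is a graded vector space of dimension $4$.
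Lemma~\ref{lem: lower} applies with $\|F\|=|F|$ and $\rho=4$.
By Theorem~\ref{thm: trace} and \eqref{eq: baelee}, we obtain $\htop[\phi]\ge\hcat(\phi;\Z_3)\ge\log9$. \qed

\subsection{Proof of Theorem~\ref{thm: B}}
We work over $\Q$ and use a line bundle of infinite order to make almost all traces vanish.
A parameter of infinite order plays a similar role in the example of Buchweitz, Green, Madsen and Solberg \cite{BGMS05}.

Let $E\subset\PP^2$ be the cubic $y^2+y=x^3-x$, on which $p=(0,0)$ has infinite order.
Let $Y$ be the blow-up of $\PP^2$ at the nine points $p,2p,\dots,9p$.
We identify $E$ with its strict transform.
Then $\omega_Y=\cO(-E)$, and the normal bundle $\nu=\cO(E)|_E$ has degree zero and corresponds to the point $-45p$.
It has infinite order, so
\begin{equation}\label{eq: acyclic}
\RG(E,\nu^{-a})=0\qquad\text{for all $a\ge1$}.
\end{equation}
The surface $Y$ has a full exceptional collection of $12$ objects.
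Hence $X=Y\times Y$ has one of $144$ objects.
Put
$$
Z=E\times E\subset X\qquad\text{and}\qquad\cN=(\Delta_X)_*\cO_Z .
$$
Thus $\cN$ is the functor $-\otimes\cO_Z$.
As $\omega_Z$ is trivial, $\cN^\vee\cong\cN[2]$.

\medskip\noindent
{\bf Step 1.} \emph{The sequence $a_n$ satisfies $\gr(a_n)\ge\log9$.}

Fix a rational point of $Z$, and let $\|F\|$ be the dimension of the derived fibre of $F\in D^b(X)$ at this point.
Since $F$ is built from $|F|_R$ simple $R$-modules, $\|\cdot\|$ is bounded by a multiple of $|\cdot|_R$.
As $Z$ has codimension two, $\|F\otimes\cO_Z\|=4\|F\|$.
So Lemma~\ref{lem: lower} applies with $\rho=4$.

\medskip\noindent
{\bf Step 2.} \emph{The sequence $b_n$ is bounded.}

Up to shift, a word in Lemma~\ref{lem: upper} is the tensor product with $\cO_Z^{\otimes2j}\otimes\omega_X^{n-j}$.
The cohomology sheaves of $\Delta_X^*(\Delta_X)_*\cO_X$ are the bundles $\Omega_X^r$.
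So the trace of the word is built from the complexes
\begin{equation}\label{eq: rational}
\RG\big(X,\,\Omega_X^r\otimes\cO_Z^{\otimes2j}\otimes\omega_X^{n-j}\big),\qquad0\le r\le4 .
\end{equation}

Suppose first that $j\ge1$.
By the projection formula, \eqref{eq: rational} is the cohomology on $Z$ of
$$
\Omega_X^r|_Z\otimes(\cO_Z|_Z)^{\otimes(2j-1)}\otimes(\omega_X|_Z)^{n-j}.
$$
Write $L_{a,b}=\nu^{-a}\boxtimes\nu^{-b}$.
Then $\omega_X|_Z=L_{1,1}$, and the derived restriction $\cO_Z|_Z$ is a sum of shifts of $L_{0,0}$, $L_{1,0}$, $L_{0,1}$ and $L_{1,1}$.
The bundle $\Omega_Y|_E$ is an extension of $\cO_E$ by $\nu^{-1}$.
So $\bigoplus_r\Omega_X^r|_Z$ is filtered by bundles $L_{a,b}$ with $a,b\ge0$, exactly four of which are $L_{0,0}$.
By \eqref{eq: acyclic}, only $L_{0,0}$ has cohomology, and its cohomology has dimension $4$.
Hence the trace vanishes for $1\le j<n$.
For the single word with $j=n$, it has dimension at most $16$.

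For the two words with $j=0$, the K\"unneth formula reduces us to bounding the dimension of $\RG(Y,\Omega_Y^r(-nE))$.
Consider the exact sequence
$$
0\to\Omega_Y^r(-(n+1)E)\to\Omega_Y^r(-nE)\to\Omega_Y^r|_E\otimes\nu^{-n}\to0 .
$$
For $n\ge1$ the last term has no cohomology, by \eqref{eq: acyclic}.
So the dimension in question does not depend on $n\ge1$.
This proves that $b_n$ is bounded.

\medskip\noindent
{\bf Step 3.} \emph{Conclusion.}

By Theorem~\ref{thm: realization} with $\Lambda=\Q$, the category $A_\cN$ is the directed Fukaya category of spheres $V_1,\dots,V_{288}$ in a Milnor fibre of any sufficiently large dimension.
Let $\phi=\tau_{V_1}\circ\dots\circ\tau_{V_{288}}$.
By Step~2 and the second part of Theorem~\ref{thm: trace}, there is a constant $C$ with $\dim\HF(\phi^n;\Q)\le Cn$ for all $n\ge1$.
By Step~1 and the first part of that theorem, some pair $(L,L')=(V_i,V_j)$ satisfies
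$$
\hcat(\phi;\Q)\ge\gr\big(\dim\HF(L,\phi^nL';\Q)\big)\ge\log9 .
$$
This proves Theorem~\ref{thm: B}. \qed

\end{document}
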